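\documentclass[12pt,reqno]{amsart}
\allowdisplaybreaks[4]
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[Integrability with a prescribed potential]{Designable integrability of
the variable coefficient nonlinear Schr\"odinger equation with a prescribed
potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the known integrable variable coefficient nonlinear Schr\"odinger equations
(VCNLSE), the external potential is computed from the other coefficients. Here
the potential is given in advance, and we prove that the other coefficients
can be chosen so that the equation is mapped to the standard nonlinear
Schr\"odinger equation (NLSE) for all $x$ and $t$. This holds for every smooth
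potential whose force is periodic in $x$, with arbitrary depth, tilt and time
dependence. If the force is bounded, a mean value of the dispersion can be
prescribed too, and the dispersion obeys explicit bounds which do not depend on
the driving frequency. Every smooth static potential and every smooth bounded
time-dependent potential on the line are also shown to be designable. As an
application, exact solitons are obtained in prescribed driven optical
super-lattices and multi-well potentials.
\end{abstract}

\maketitle

\section{Introduction}

Soliton equations in nonuniform media go back at least to the work of Chen and
Liu \cite{cl} on the nonlinear Schr\"odinger equation (NLSE) with a linear
potential. Bose-Einstein condensation (BEC) and nonlinear optics later supplied
many integrable forms of the variable coefficient nonlinear Schr\"odinger
equation (VCNLSE), such as the nonautonomous NLSE \cite{shb}, and similarity
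transformations reduce them to the NLSE \cite{ptk,gurses,kundu,suslov}. The
potential in these models is a quadratic polynomial of $x$. Other potentials
appear when the dispersion depends on $x$. Al Khawaja \cite{ak1} found a
periodic one close to an optical lattice. He and Li \cite{heli} introduced
designable integrability (DI) through a transformation with five arbitrary
functions of one variable, and exhibited choices of these functions which give
super-lattice and multi-well potentials. Their method was then applied to rogue
waves \cite{xhw,hckf}. General integrability conditions, including gain, were
derived by Lax pairs \cite{ak2} and by the Painlev\'e test \cite{bs,og}, and
\"Ozemir and G\"ung\"or \cite{og} wrote down the corresponding transformation
to the NLSE.

In these works one selects the nonlinearity or the dispersion, and the
potential comes out of a formula. However, the potential is usually the given
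object. For a given static potential and constant dispersion, an Ermakov-Pinney
equation provides nonlinearities for which the \emph{stationary} equation is
solvable \cite{bpvt,zlmwm}, but this does not make the evolution integrable.
To obtain an integrable evolution one has to solve the integrability condition
for the dispersion. It is then a singular nonlinear equation of fourth order,
and the solution must stay positive and finite everywhere. We know of no
earlier existence theorem for this problem. We shall solve it for all
potentials with a spatially periodic force, all static potentials, and all
bounded potentials.

The paper is arranged in the following way. Section 2 reduces the problem to
one equation. In section 3 this equation is solved for lattices, with no
smallness assumption (Theorem \ref{thmlattice}, the main result). Section 4
treats potentials without periodicity (Theorems \ref{thmstatic} and
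\ref{thmline}). Examples and their solitons are given in section 5, and
section 6 contains the conclusions.

\section{General Method}

We consider the VCNLSE in the form proposed at the end of \cite{heli},
\begin{equation}\label{vcnlse}
i\psi_t+\frac12 o\,\psi_{xx}-v\psi-g|\psi|^2\psi-i\Gamma\psi=0,
\end{equation}
where $o,v,g,\Gamma$ are real functions of $(x,t)\in\R^2$. All potentials $v$
are assumed smooth, i.e.\ $C^\infty$. The target equation is the NLSE
\begin{equation}\label{nlse}
iq_T+\frac12q_{XX}+\epsilon|q|^2q=0,
\end{equation}
where either sign $\epsilon=\pm1$ is allowed throughout. Put
\begin{equation}\label{map}
\psi=p(x,t)\,e^{i\phi(x,t)}\,q\big(X(x,t),T(t)\big),\qquad p,\ X_x,\ T_t>0 .
\end{equation}
Comparing the coefficients of $q_{XX}$, $|q|^2q$, $q_X$ and $q$, we see that
the left side of eq.\eqref{vcnlse} is $T_tpe^{i\phi}$ times the left side of
eq.\eqref{nlse} if and only if
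\begin{gather}
oX_x^2=T_t,\quad gp^2=-\epsilon T_t,\quad (p^2X_x)_x=0,\quad
X_t+o\phi_xX_x=0,\label{det1}\\
v=\frac{o\,p_{xx}}{2p}-\phi_t-\frac12o\phi_x^2,\qquad
\Gamma=\frac{p_t}{p}+\frac{o\,(p^2\phi_x)_x}{2p^2}.\label{det2}
\end{gather}
We call $v$ \emph{designable} if eqs.\eqref{det1}, \eqref{det2} have a smooth
real solution $o,g,\Gamma,p,\phi,X,T$ on the whole plane with $p,X_x,T_t>0$.
Such a solution is called a \emph{design}. It turns each global solution of the
NLSE into a global solution of eq.\eqref{vcnlse}.

Let $w$ be a smooth positive solution on $\R^2$ of the \emph{design equation}
\begin{equation}\label{design}
\rho_{tt}+\frac14\big(w^2w_{xxx}\big)_x=(wf)_x,\qquad \rho=\frac1w,
\end{equation}
with $f=v_x$. Define $X=\int_0^x\rho\,dx+h(t)$, where $h_{tt}$ is the value of
$wf-\frac14w^2w_{xxx}$ at $x=0$. Integration of eq.\eqref{design} gives
$X_{tt}+\frac14w^2w_{xxx}=wf$, that is,
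\begin{equation}\label{Xeq}
X_{tt}X_x+Q_x=v_x,\qquad Q=\frac14ww_{xx}-\frac18w_x^2 .
\end{equation}
This is the compatibility condition of the system
\[
\phi_x=-X_tX_x,\qquad \phi_t=Q-v-\frac12X_t^2,
\]
which therefore defines $\phi$ on $\R^2$. Set
\begin{equation}\label{coef}
T=t,\quad p=\sqrt w,\quad o=w^2,\quad g=-\frac{\epsilon}{w},\quad
\Gamma=\frac{w_t}{w}.
\end{equation}
Then $op_{xx}/(2p)=Q$ and $p^2\phi_x=-X_t$, and eqs.\eqref{det1},
\eqref{det2} hold. So \emph{a positive solution of eq.\eqref{design} gives a
design of $v$}. This reduction is known: eq.\eqref{design} is a compact form of
a special case of the conditions (7) of \cite{ak2} and (2.22) of \cite{og}. Our
task is to solve it for $w$.

We shall also use a \emph{change of time}. If $\tilde\psi(x,T)$ solves an
equation of the form \eqref{vcnlse}, then $\tilde\psi(x,T(t))$ solves the one
with all four coefficients multiplied by $T_t$. Hence $v$ is designable as soon
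as $v/T_t$ is designable as a function of $(x,T)$. Here $T_t\ge1$ can be taken
smooth and larger than any given locally bounded function of $t$.

The term $\Gamma$ in eq.\eqref{coef} is due only to the normalization of the
field. Indeed, $\Psi=\psi/w$ satisfies
\begin{equation}\label{herm}
i\Psi_t+\frac12w\,(w\Psi)_{xx}-v\Psi+\epsilon w|\Psi|^2\Psi=0 .
\end{equation}
This equation has no gain or loss, and its kinetic term is the symmetric one of
Zhu and Kroemer \cite{zk} with effective mass $w^{-2}$. On the other hand,
$\Gamma$ cannot be omitted from eq.\eqref{vcnlse}. For any design,
eq.\eqref{det1} gives $p^2X_x=c(t)$, and then
$\Gamma=c_t/(2c)-X_{xt}/X_x$. So $\Gamma\equiv0$ forces
$X=f_1(t)\xi(x)+f_3(t)$, which is the transformation of \cite{heli}. In that
case $\phi$ and $o\phi_x^2$ are quadratic polynomials of $\xi$, and
eq.\eqref{det2} shows that
\begin{equation}\label{span}
v(\cdot,t)\in\operatorname{span}\{1,\ \xi,\ \xi^2,\ P^3P_{xx}\}
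\quad\text{for all }t,\qquad P=\xi_x^{-1/2}.
\end{equation}
As section 5 will show, already a uniformly moving super-lattice violates this
restriction.

\section{Optical Super-lattice Potentials}

In this section only the force $-v_x$ is required to be periodic, so that
tilted lattices are included.

\begin{theorem}\label{thmlattice}
Let $v_x$ be $\ell$-periodic in $x$. Then $v$ has a design for which
$(x,t)\mapsto(X,T)$ is a diffeomorphism of $\R^2$. Suppose further that
\[
K=\sup_{t\in\R}\Big(\frac1\ell\int_0^\ell v_x^2\,dx\Big)^{1/2}<\infty .
\]
Then for every $o_0>0$ there is such a design of the form \eqref{coef}, with
$w$ $\ell$-periodic in $x$, which satisfies for all $x$ and $t$
\begin{equation}\label{mainbound}
\frac1\ell\int_0^\ell\frac{dx}{\sqrt o}=\frac1{\sqrt{o_0}},\qquad
\Big|\ln\frac{o(x,t)}{o_0}\Big|\le\frac{24\,\ell^3K}{o_0}.
\end{equation}
If $v_x$ is $\tau$-periodic in $t$, or independent of $t$, then $w$ can be
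chosen with the same property. In the latter case $\Gamma\equiv0$.
\end{theorem}

The linearization of eq.\eqref{design} at $\rho=1$, $f=0$ is
$u_{tt}-\frac14u_{xxxx}=f_x$. Its Cauchy problem is ill posed, so we do not
evolve $w$ from initial data. We treat eq.\eqref{design} as a boundary value
problem in space-time.

The first step is an a priori estimate. Testing with a negative power of $w$,
and deducing positivity from an integral bound, are ideas of Bernis and
Friedman \cite{bf} for thin film equations. The inequality
$\|w_x^2/w\|\le3\|w_{xx}\|$ met below is also known, cf.\ \cite{lv}. In
Lemma \ref{lemapriori} and its proof, $\int$ without limits and $\|\cdot\|$
denote the integral and the $L^2$ norm over $0\le x\le1$.

\begin{lemma}\label{lemapriori}
Let $w>0$ be a smooth solution of eq.\eqref{design}, where $w$ and $f$ are
$1$-periodic in $x$ and $\tau$-periodic in $t$. Assume $\int\rho=1$ and
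$\|f\|\le K$ for all $t$. Put
\[
y=\ln w,\qquad D=\|\rho_t\|^2+\frac14\|w_{xx}\|^2,\qquad E=\|y_x\|^2 .
\]
Then, whatever $\tau$ is, we have for every time interval $I$ of length one
\begin{equation}\label{apriori}
\int_ID\,dt\le72K^2,\qquad E\le576K^2,\qquad |y|\le12K .
\end{equation}
\end{lemma}

\begin{proof}
Write $A=\|w_{xx}\|$. Since $\int\rho=1$, at each time $w=1$ at some point.

\emph{Step 1.} We show that
\begin{equation}\label{poinc}
\|\rho-1\|\le A,\qquad E\le A^2 .
\end{equation}
We may assume $A>0$. Let $m$ be the minimum of $w(\cdot,t)$, attained at $x_0$.
Taylor's formula and the Schwarz inequality give $w\le m+A|x-x_0|^{3/2}$. Thus
$w\le2m$ for $|x-x_0|\le d=\min\{1/2,(m/A)^{2/3}\}$, and
$1=\int\rho\ge d/m$. It follows that $\max\rho=1/m\le\max\{2,A^2\}$. If
$A\ge1$, then
\[
\|\rho-1\|^2=\int\rho^2-1\le\max\rho-1\le A^2 .
\]
If $A\le1$, then $\rho\le2$ and $|w-1|\le\|w_x\|\le A/(2\pi)$, so that
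$|\rho-1|=\rho|w-1|\le A$. This proves the first inequality. The second one
follows from $E=-\int\rho_xw_x=\int(\rho-1)w_{xx}$.

\emph{Step 2.} Let $Z(t)=\frac12\|\rho-1\|^2$. Using eq.\eqref{design} and
$\rho_x=-w_x/w^2$, we find
\[
Z_{tt}=\|\rho_t\|^2+\int\rho_x\Big(\frac14w^2w_{xxx}-wf\Big)=D+\int fy_x .
\]
By eq.\eqref{poinc} and $KA\le A^2/8+2K^2$,
\begin{equation}\label{convex}
Z_{tt}\ge D-KA\ge\frac12D-2K^2 .
\end{equation}
At a maximum point of the periodic function $Z$ we get $A^2/4\le KA$, so
$A\le4K$ there. By eq.\eqref{poinc}, $0\le Z\le8K^2$ for all $t$. Now insert
eq.\eqref{convex} into
\[
\int_{-1}^1(1-|s|)\,Z_{tt}(t+s)\,ds=Z(t+1)-2Z(t)+Z(t-1)\le16K^2 .
\]
This gives $\int_{-1}^1(1-|s|)D(t+s)\,ds\le36K^2$. Restricting to $|s|\le1/2$,
we obtain the first bound in eq.\eqref{apriori}.

\emph{Step 3.} Since $y_t=-w\rho_t$ and $y_{xx}=\rho(w_{xx}-\rho w_x^2)$,
\[
E_t=-2\int y_{xx}y_t=2\int\rho_t\,(w_{xx}-\rho w_x^2).
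\]
Moreover $\|\rho w_x^2\|^2=-\int\rho_xw_x^3=3\int\rho w_x^2w_{xx}$. Hence
$\|\rho w_x^2\|\le3A$ and
\[
\|w_{xx}-\rho w_x^2\|^2=A^2+\frac13\|\rho w_x^2\|^2\le4A^2 .
\]
Thus $|E_t|\le4\|\rho_t\|A\le4D$. Also $E\le A^2\le4D$. For $t\in I$ we
conclude that
\[
E(t)\le\int_I(E+|E_t|)\,dt\le8\int_ID\,dt\le576K^2 .
\]
Finally, $y$ is periodic in $x$ and has a zero, so
$|y|\le\frac12\int|y_x|\le12K$.
\end{proof}

The second step is a local regularity statement. It rests on a splitting of
eq.\eqref{design} into a forward and a backward heat equation.

\begin{lemma}\label{lemreg}
Let $f$ be smooth on the closure of a bounded open rectangle $R=J\times I$. Let
$w\in C^4(R)$ solve eq.\eqref{design}, with
\begin{equation}\label{energy}
M^{-1}\le w\le M,\qquad
\sup_{t\in I}\int_Jw_x^2\,dx+\iint_R(w_t^2+w_{xx}^2)\,dx\,dt\le M .
\end{equation}
Then $w$ is smooth in $R$. On a compact rectangle $R'=J'\times I'\subset R$,
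each derivative of $w$ has a bound which depends only on its order, on
$M,R,R'$, and on bounds for finitely many derivatives of $f$.
\end{lemma}

\begin{proof}
Let $\mathcal C^l$ be the parabolic H\"older space of order $l$ in $x$ and
$l/2$ in $t$. We use three standard facts on a classical solution of
$a_t\pm c\,a_{xx}=S$, where $c$ is continuous and lies between two positive
constants. The conclusions hold on any compactly contained smaller rectangle.
\begin{enumerate}
\item[(i)] For $1<r<\infty$, the $L^r$ norms of $a,a_x,a_{xx},a_t$ are at most
$C(\|a\|_{L^r}+\|S\|_{L^r})$, where $C$ depends on $c$ only through its bounds
and its modulus of continuity \cite[Ch.~IV, \S10]{lsu}.
\item[(ii)] These norms control $(a,a_x)$ in $L^{12}\times L^{12/5}$ if
$r=4/3$, in $L^\infty\times L^6$ if $r=2$, and in
$\mathcal C^{1/4}\times\mathcal C^{1/4}$ if $r=6$
\cite[Ch.~II, Lemma 3.3]{lsu}.
\item[(iii)] If $c,S\in\mathcal C^l$ with $l>0$ not an integer, then
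$a\in\mathcal C^{l+2}$, with a bound in terms of these data and $\sup|a|$
\cite[Ch.~III, \S12 and Ch.~IV, \S10]{lsu}.
\end{enumerate}

By eq.\eqref{energy}, $|w(x,t)-w(x',t)|\le(M|x-x'|)^{1/2}$. Comparing $w$ with
its average over an $x$-interval of length $d$, we also get
\[
|w(x,t)-w(x,t')|\le2(Md)^{1/2}+(M|t-t'|/d)^{1/2}.
\]
The choice $d=|t-t'|^{1/2}$ shows that $w$ is bounded in $\mathcal C^{1/2}$.
Further, $w_x$ is bounded in $L^4(R)$, because
$\int_Jw_x^4\,dx\le CM\int_J(w_x^2+w_{xx}^2)\,dx$.

Take a smooth $\eta(x)$ supported in $J'$ with $\int\eta\,dx=1$. Define $U$ by
$U_x=\rho_t$ and $\int\eta U\,dx=0$. Then $U$ and $U_x$ are bounded in
$L^2(R)$, and eq.\eqref{design} becomes
\begin{gather*}
w_t=-w^2U_x,\qquad U_t=-\frac14w^2w_{xxx}+wf-\lambda(t),\\
\lambda=\int_{J'}\Big(\eta wf+\frac14(\eta w^2)_xw_{xx}\Big)dx .
\end{gather*}
Differentiating the first equation in $x$, we find that
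$a^\pm=U\pm\frac12w_x$ satisfy
\begin{equation}\label{heat}
a^\pm_t\pm\frac12w^2a^\pm_{xx}=S^\pm,\qquad S^\pm=\mp ww_xU_x+wf-\lambda .
\end{equation}
Write $a=(a^+,a^-)$. Since $w_x=a^+-a^-$ and $2U=a^++a^-$, the source $S^\pm$
is dominated by a constant multiple of $1+(1+|a|)|a_x|$ plus the integral of
this expression over $J'$.

In what follows the rectangle shrinks at each step, but always contains $R'$.
From $w_x\in L^4$ and $U_x,w_{xx}\in L^2$, the formulas for $S^\pm$ and
$\lambda$ give a bound for $S^\pm$ in $L^{4/3}$. By (i) and (ii), $S^\pm$ is
then bounded in $L^2$, next in $L^6$, and finally $a,a_x$ are bounded in
$\mathcal C^{1/4}$. Suppose that $w,a,a_x$ are bounded in $\mathcal C^l$, where
$l-1/4$ is a non-negative integer. Then so are $S^\pm$, and (iii) bounds $a$ in
$\mathcal C^{l+2}$. The functions $w_x=a^+-a^-$ and $w_t=-w^2U_x$ are bounded in
$\mathcal C^l$, so $w$ is bounded in $\mathcal C^{l+1}$. Induction on $l$
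completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlattice}]
By a change of time it suffices to treat $K<\infty$. The substitution
\[
x=\ell\tilde x,\quad t=\ell^2\tilde t/o_0,\quad w=\sqrt{o_0}\,\tilde w,\quad
f=o_0\tilde f/\ell^3
\]
preserves eq.\eqref{design} and replaces $K$ by $\ell^3K/o_0$. So let
$\ell=o_0=1$. We need a smooth solution $w$, $1$-periodic in $x$, with
$\int_0^1\rho\,dx=1$ and $|\ln w|\le12K$. Then $X(x+1,t)=X(x,t)+1$, and
$(x,t)\mapsto(X,t)$ is a diffeomorphism.

\emph{Step 1: a fixed point problem.} Assume first that $f$ is $\tau$-periodic
in $t$, and work on the torus $\Omega=\R/\Z\times\R/\tau\Z$. In terms of
$y=\ln w$, eq.\eqref{design} with $f$ replaced by $sf$, $0\le s\le1$, reads
\begin{equation}\label{yeq}
-(e^{-y}y_t)_t+\frac14(e^{3y}y_{xx})_{xx}=G_s(y)_x,\qquad
G_s(y)=se^yf-\frac14e^{3y}y_x^3 .
\end{equation}
Introduce, with their natural norms, the spaces
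\begin{gather*}
\mathcal H=\{y:\ y,y_t,y_{xx}\in L^2(\Omega)\},\qquad
\mathcal H_4=\{y:\ \partial^\beta y\in\mathcal H\text{ for }|\beta|\le4\},\\
\mathcal B=\{\sigma\in C^4(\Omega):\ \sigma_x\in H^4(\Omega)\}.
\end{gather*}
The series $\sum_{j,k}(1+j^4+k^2)^{-1}$ converges, and $j^2/(1+j^4+k^2)\to0$ as
$|j|+|k|\to\infty$. By Fourier expansion, the inclusion
$\mathcal H\subset C(\Omega)$ and the map $\partial_x:\mathcal H\to L^2$ are
therefore compact. So $\mathcal H_4$ is compactly embedded in $\mathcal B$.

For $\sigma\in\mathcal B$ we have $G_s(\sigma)\in H^4$, since $H^4(\Omega)$ is
an algebra. The Lax-Milgram theorem gives $y\in\mathcal H$, unique up to a
constant, such that
\[
\iint_\Omega\Big(e^{-\sigma}y_t\chi_t+\frac14e^{3\sigma}y_{xx}\chi_{xx}\Big)
=-\iint_\Omega G_s(\sigma)\chi_x\qquad\text{for all }\chi\in\mathcal H .
\]
Fix the constant by requiring that $e^{-y}$ has mean one, and write
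$y=\mathcal K_s\sigma$. The coefficients are of class $C^4$, so we may take
difference quotients four times. This yields
\begin{equation}\label{lin}
\|y-\bar y\|_{\mathcal H_4}\le C\|G_s(\sigma)\|_{H^4},
\end{equation}
where $\bar y$ is the mean of $y$ and $C$ is uniform on bounded subsets of
$\mathcal B$. The normalization gives $|\bar y|\le\max|y-\bar y|$. Hence
$\mathcal K:[0,1]\times\mathcal B\to\mathcal B$ maps bounded sets to precompact
sets. It is continuous by this compactness and the uniqueness of $y$.

\emph{Step 2: the degree.} A fixed point of $\mathcal K_s$ is a $C^4$ solution
of eq.\eqref{yeq}, and it is smooth by Lemma \ref{lemreg}. The periodic
function $\int_0^1\rho\,dx$ has zero second derivative and mean one, so it
equals one. Lemma \ref{lemapriori} now gives eq.\eqref{energy} on any fixed
rectangle, with $M$ independent of $s$ and of the fixed point. By Lemma
\ref{lemreg}, all fixed points lie in one open ball of $\mathcal B$. The
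Leray-Schauder degree \cite{deimling} of $\mathrm{id}-\mathcal K_s$ on this
ball is thus independent of $s$.

For $s=0$, Lemma \ref{lemapriori} with $K=0$ shows that $y=0$ is the only fixed
point. By eq.\eqref{lin},
$\|\mathcal K_0\sigma\|_{\mathcal B}=O(\|\sigma\|_{\mathcal B}^3)$ near zero, so
$\mathrm{id}-\mathcal K_0$ is homotopic to the identity without zeros on a
small sphere. The degree is therefore one, and $\mathcal K_1$ has a fixed
point. It is the required solution. If $f$ does not depend on $t$, then
$\mathcal K_s$ preserves the functions independent of $t$, by uniqueness, and
the same argument applies in this subspace.

\emph{Step 3: general time dependence.} Fix a smooth $\vartheta$ with
$0\le\vartheta\le1$, equal to one on $[-1,1]$ and supported in $(-2,2)$. Let
$f_N$ be the $6N$-periodic extension in $t$ of $\vartheta(t/N)f$ from
$|t|\le3N$, and let $w_N$ be a solution given by Step 2. The bounds
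\eqref{apriori} do not depend on $N$. By Lemma \ref{lemreg}, a subsequence of
$w_N$ converges with all derivatives on compact sets. Its limit solves
eq.\eqref{design} and inherits $\int_0^1\rho\,dx=1$ and $|\ln w|\le12K$.
\end{proof}

\section{Multi-well Potentials}

We now drop periodicity. For static potentials no condition at all is needed,
and the design can be found within the transformation of \cite{heli}.

\begin{theorem}\label{thmstatic}
Every smooth potential $v=v(x)$ on $\R$ is designable with $\Gamma\equiv0$ and
with $o$ independent of $t$.
\end{theorem}

\begin{proof}
Consider the initial value problem
\begin{equation}\label{ode}
P_{xx}=\frac{2v+\xi^2}{P^3},\quad \xi_x=\frac1{P^2},\qquad
P(0)=1,\quad P_x(0)=\xi(0)=0 .
\end{equation}
Wherever $P>0$, substitution shows that eqs.\eqref{det1}, \eqref{det2} hold
with $\Gamma=0$ and
\begin{equation}\label{staticdesign}
\begin{gathered}
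X=e^t\xi,\qquad T=\frac12e^{2t},\qquad p=e^{t/2}P,\qquad\phi=-\frac12\xi^2,\\
o=P^4,\qquad g=-\epsilon e^tP^{-2}.
\end{gathered}
\end{equation}
It remains to prove that the solution of eq.\eqref{ode} with $P>0$ is global.
Suppose that its maximal interval has a finite right end $x_*$. The increasing
function $\xi$ maps $[0,x_*)$ onto some interval $[0,\xi_*)$. As a function of
$\xi$, the positive quantity $r=1/P$ satisfies
\[
r_\xi=-P_x,\qquad r_{\xi\xi}+\big(2v(x(\xi))+\xi^2\big)r=0,
\]
and $v(x(\xi))$ is bounded. If $\xi_*=\infty$, the coefficient of $r$
eventually exceeds one. Sturm's comparison theorem then gives a zero of $r$,
which is impossible. If $\xi_*<\infty$, the coefficient is bounded, so $r$ and
$r_\xi$ are bounded. Then $1/P$, $P_x$ and $\xi$ are bounded on $[0,x_*)$, and
so is $P$. The solution therefore extends beyond $x_*$, a contradiction. The
left end is treated in the same way.
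\end{proof}

For time-dependent potentials we need a growth condition in $x$, but no
condition on the derivatives.

\begin{theorem}\label{thmline}
Suppose that
\begin{equation}\label{growth}
\int_{\R}\frac{v(x,t)^2}{1+x^2}\,dx\quad\text{is a locally bounded function of }t .
\end{equation}
Then $v$ is designable, with $\frac49\le o/\big(T_t(1+x^2)^2\big)\le4$. In
particular, every smooth bounded potential $v(x,t)$ is designable.
\end{theorem}

\begin{proof}
By a change of time we may assume that the integral in eq.\eqref{growth} is at
most $\delta^2$ for all $t$, where the absolute constant $\delta$ is fixed
below. We shall solve eq.\eqref{design} with $\frac23\le w/(1+x^2)\le2$.

\emph{Step 1: passage to a circle.} For $|\theta|<\pi/2$ put
\[
x=\tan\theta,\qquad w=(1+x^2)W,\qquad W=\frac1{1+u},\qquad V(\theta,t)=v(x,t).
\]
One computes $w_{xxx}=\cos^4\theta\,(W_{\theta\theta\theta}+4W_\theta)$ and
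$wv_x=WV_\theta$. So eq.\eqref{design} is equivalent to
\begin{equation}\label{ueq}
u_{tt}-Lu=\mathcal N(u,V),\qquad
L=\frac14\big(\partial_\theta^4+4\partial_\theta^2\big),
\end{equation}
where
\[
\mathcal N(u,V)=\Big(WV_\theta
-\frac14W^2(W_{\theta\theta\theta}+4W_\theta)\Big)_\theta-Lu .
\]
Note that $\mathcal N(u,0)$ has no constant or linear term in $u$, and that
$\int V^2d\theta\le\delta^2$. We regard $(-\pi/2,\pi/2)$ as an arc of the
circle $\mathbb S=\R/2\pi\Z$ and extend $V$ by zero.

The operator $L$ is positive only on the modes $e^{ij\theta}$ with $|j|\ge3$.
We remove the other modes by a source placed outside the arc. Let
$\omega_1,\dots,\omega_5$ be a real basis of the trigonometric polynomials of
degree at most two. They are linearly independent on every arc. Hence there are
real $\zeta_j\in C^\infty(\mathbb S)$ which vanish on $[-\pi/2,\pi/2]$ and
satisfy $\int\zeta_j\omega_k\,d\theta=\delta_{jk}$. Put
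\[
\Pi F=F-\sum_{j=1}^5\langle F,\omega_j\rangle\,\zeta_j .
\]
Then $\Pi F$ has no modes with $|j|\le2$, and $\Pi F=F$ on our arc. So it is
enough to solve $u_{tt}-Lu=\Pi\mathcal N(u,V)$ on $\mathbb S\times\R$.

\emph{Step 2: contraction.} Let $\mathcal Y^k$ be the space with norm
$\sup_{s\in\R}\|F\|_{L^2(s,s+1;H^k(\mathbb S))}$, and let
$\mathcal X=\{u\in\mathcal Y^2:\ u_t\in\mathcal Y^0\}$. Elements of
$\mathcal X$ are bounded continuous functions of $t$ with values in
$H^1(\mathbb S)$. Consequently $\mathcal X$ is a Banach algebra, and
$u\mapsto W$ is analytic near $u=0$. We have
\[
W^2W_{\theta\theta\theta}=(W^2W_{\theta\theta})_\theta
-2WW_\theta W_{\theta\theta},\qquad
WV_\theta=(WV)_\theta-W_\theta V .
\]
Since $L^1(\mathbb S)\subset H^{-1}(\mathbb S)$, the right sides are bounded
multilinear expressions with values in $\mathcal Y^{-1}$. Thus
$\mathcal N:\mathcal X\times\mathcal Y^0\to\mathcal Y^{-2}$ is analytic near the
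origin, and in the corresponding norms
\begin{equation}\label{Nbound}
\|\mathcal N(0,V)\|\le C\|V\|,\qquad
\|\partial_u\mathcal N(u,V)\|\le C(\|u\|+\|V\|).
\end{equation}

For $|j|\ge3$ put $m_j=\frac12(j^4-4j^2)^{1/2}$, so that $m_j\ge j^2/3\ge3$.
Let $\mathcal G$ annihilate the modes $|j|\le2$, and act on the other Fourier
coefficients by convolution in $t$ with $k_j=-e^{-m_j|t|}/(2m_j)$. Then
$(\partial_t^2-L)\mathcal G\Pi=\Pi$. The $L^1$ norms of $e^{|t|}k_j$ and
$e^{|t|}k_j'$ are $O(j^{-4})$ and $O(j^{-2})$. Young's inequality with the
weight $e^{-|t-s|}$, summed over $j$, shows that
$\mathcal G:\mathcal Y^{-2}\to\mathcal X$ is bounded.

By eq.\eqref{Nbound}, we can now fix a small closed ball around the origin of
$\mathcal X$, on which $|u|\le1/2$, and then $\delta>0$, with the following
property. For $\|V\|_{\mathcal Y^0}\le\delta$, the map
\begin{equation}\label{contr}
u\longmapsto\mathcal G\,\Pi\,\mathcal N(u,V)
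\end{equation}
sends the ball into its interior and has derivative of norm at most $1/2$. It
has a unique fixed point $u$ in the ball.

\emph{Step 3: smoothness.} Assume first that
$V\in C_c^\infty(\mathbb S\times\R)$. We use the parameter trick of Angenent
\cite{angenent}. The translate $u(\theta+a,t+b)$ is the fixed point of the map
\eqref{contr} formed with the translates of $V,\zeta_j,\omega_j$. This
contraction depends smoothly on $(a,b)$, hence so does its fixed point in
$\mathcal X$. Evaluation at $\theta=t=0$ is a bounded functional on
$\mathcal X$. Therefore $u(a,b)$ is a smooth function.

In general, apply this to $v_N=\vartheta(x/N)\vartheta(t/N)v$, with
$\vartheta$ as in section 3. We obtain smooth solutions $w_N$ of
eq.\eqref{design} on $\R^2$, with $f=(v_N)_x$ and
$\frac23\le w_N/(1+x^2)\le2$. The uniform bound in $\mathcal X$ gives
eq.\eqref{energy} on each bounded rectangle, where also $v_N=v$ for large $N$.
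By Lemma \ref{lemreg}, a subsequence converges with all derivatives on compact
sets to the required solution.
\end{proof}

\section{New Examples}

We illustrate the theorems by two families of potentials from BEC and optics,
and take $\epsilon=1$.

\medskip
\noindent{\bf New Example 1: Driven and tilted super-lattices.} Let
\[
v=b_1\cos\big(x-s_1(t)\big)+b_2\cos\big(2x-s_2(t)\big)+B(t)\,x,
\]
where $b_1,b_2$ are constants, $s_1,s_2,B$ are smooth, and $B$ is bounded.
Theorem \ref{thmlattice} applies with $\ell=2\pi$ and
$K^2=\frac12b_1^2+2b_2^2+\sup B^2$. The bound \eqref{mainbound} does not
involve $s_1$ and $s_2$, so it holds however fast the lattice is shaken. For
$s_1=t$, $s_2=2t$, $B=0$ and $b_1b_2\ne0$, the functions $v(\cdot,t)$ and the
constants span a space of dimension five. By eq.\eqref{span}, no choice of the
five arbitrary functions of \cite{heli} produces this potential.

The single soliton of the NLSE,
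\[
q=\kappa\sech\big(\kappa(X-cT-X_0)\big)\,e^{icX+i(\kappa^2-c^2)T/2},
\qquad\kappa>0,
\]
gives an exact solution of the designed VCNLSE with
\begin{equation}\label{soliton}
|\psi(x,t)|=\kappa\sqrt{w(x,t)}\,\sech\big(\kappa(X(x,t)-ct-X_0)\big).
\end{equation}
Its profile changes along the trajectory $X(x,t)=ct+X_0$. Nevertheless, by
eq.\eqref{mainbound} and $X_x=1/w$, its height and width stay between positive
constants for all time.

More can be said for any $v$ which is itself $\ell$-periodic in $x$ and
$\tau$-periodic in $t$. Choose $w$ with the same periods. By eq.\eqref{Xeq},
$X_x$ and $X_{tt}$ are $\tau$-periodic, so $X(x,t+\tau)-X(x,t)=\alpha+\beta t$
with constants $\alpha,\beta$. Integration of eq.\eqref{Xeq} over one cell
shows that $\int_0^\ell X_tX_x\,dx$ is constant, whence $\beta=0$. We are free
to subtract $\alpha t/\tau$ from $h(t)$, and then $X-x/\sqrt{o_0}$ is doubly
periodic. The trajectory of the soliton \eqref{soliton} is therefore
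\[
x(t)=\sqrt{o_0}\,c\,t+O(1),\qquad t\in\R .
\]
So solitons cross the driven lattice with any mean velocity, however small,
without radiation. For $c=0$ we get localized states with $\tau$-periodic
density, which can be centered at any point of the lattice.

\medskip
\noindent{\bf New Example 2: Prescribed multi-well potentials.} Theorem
\ref{thmstatic} covers the quartic double well $v=(x^2-1)^2$, every other
polynomial, and the trapped lattice $v=x^2+b\cos x$. Their designs are given by
eqs.\eqref{ode} and \eqref{staticdesign}. Theorem \ref{thmline} covers the wells
\[
v=-\sum_{j=1}^nb_j(t)\sech^2\big(x-x_j(t)\big)
\]
with arbitrary smooth depths and paths, which may merge and split. It also
covers incommensurate moving lattices such as $\cos(x-t)+\cos(\sqrt2\,x+t)$. In
each case eq.\eqref{map} turns the multi-solitons, breathers and rogue waves of
the NLSE into smooth solutions on the whole plane.

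\section{Conclusions}

We have shown that DI does not single out special shapes of the potential.
Every smooth potential with a spatially periodic force, every smooth static
potential, and every smooth potential satisfying eq.\eqref{growth} occurs in a
VCNLSE which is mapped to the NLSE for all $x$ and $t$. For lattices with
bounded force, the mean value of $o^{-1/2}$ is a free parameter, and $o$ and
$|g|=o^{-1/2}$ obey the bounds \eqref{mainbound}. By a cut-off and periodic
extension, Theorem \ref{thmlattice} also realizes a completely arbitrary smooth
$v(x,t)$ on any bounded interval of $x$ for all time.

These are existence results. The coefficients are in general not given in
closed form, and uniqueness is not claimed. The dispersion depends on $x$, as
it must, since otherwise eqs.\eqref{det1} and \eqref{det2} make $v$ quadratic
in $x$. In section 4 the dispersion may be unbounded and the range of
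$X(\cdot,t)$ may be a bounded interval, so the solutions obtained there need
not decay. It remains open whether every smooth time-dependent potential, with
no restriction on its growth in $x$, is designable on the whole plane.

\end{document}
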